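\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ts}{\tilde\sigma}

\begin{document}

\title[Optimal rates for SDEs with multiplicative stable noise]{A Short Proof of the Optimal Wasserstein-1 Rates for Ergodic SDEs with Multiplicative $\alpha$-Stable Noise}
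\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}
Let $\mu_\alpha$, $\alpha\in(1,2]$, be the invariant measure of a dissipative, uniformly elliptic SDE on $\R^d$ with multiplicative, rotationally invariant $\alpha$-stable noise. We give a short proof of two estimates of Jin and Zhang, together with their uniform-in-time versions for the laws of the solutions.
\begin{enumerate}
\item[(i)] If $\alpha\in[\alpha_0,2)$ with $\alpha_0>1$, then $\cW_1(\mu_\alpha,\mu_2)\le C_1d\,(2-\alpha)$, with $C_1$ independent of $d$.
\item[(ii)] If $\alpha,\vartheta\in[\alpha_0,\vartheta_0]\subset(1,2)$, then $\cW_1(\mu_\alpha,\mu_\vartheta)\le C_2|\alpha-\vartheta|$.
\end{enumerate}
The coefficients need only be Lipschitz, the noise coefficient being measured in the Hilbert--Schmidt norm. The factor $d$ in (i) is improved to $\sqrt d\log(1+d)$. Estimate (i) comes from a reverse Poincar\'e inequality and estimate (ii) from a single coupling. We use neither Malliavin calculus nor any regularity of the stable semigroup.

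\medskip
\noindent{\bf 2020 MSC}: 60B10, 60G51, 60H10}

\section{Introduction}

Consider the pair of stochastic differential equations (SDEs) on $\R^d$
\begin{align}
\dif X_t&=b(X_t)\dif t+\sigma(X_{t-})\dif L^{(\alpha)}_t,&X_0&=x,\label{sde:L}\\
\dif Y_t&=b(Y_t)\dif t+\sigma(Y_t)\dif B_t,&Y_0&=x.\label{sde:B}
\end{align}
Here $B$ is a standard Brownian motion, and $L^{(\alpha)}$, $\alpha\in(1,2)$, is the L\'evy process with $\E\e^{i\langle z,L^{(\alpha)}_t\rangle}=\e^{-t|z|^\alpha/2}$. Write $\sL^{\alpha,x}_t$ and $\sL^x_t$ for the laws of $X_t$ and $Y_t$, and $\mu_\alpha$ and $\mu_2$ for the invariant measures. We are concerned with two questions:
\begin{itemize}
\item[(1)] How close is $\sL^{\alpha,x}_t$ to $\sL^x_t$, uniformly in $t$, when $\alpha$ is close to $2$?
\item[(2)] How close is $\sL^{\alpha,x}_t$ to $\sL^{\vartheta,x}_t$, uniformly in $t$, when $\alpha$ is close to $\vartheta<2$?
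\end{itemize}

Earlier answers depend on the type of noise. \textit{(i) For additive noise}: Deng, Schilling and Xu \cite{DSX} obtained the optimal Wasserstein-1 rate $2-\alpha$ by Duhamel's formula and Malliavin calculus, and total variation was treated in \cite{DLSX}. Rougher drifts were reached by Liu, Ren and Wu \cite{LRW} with heat kernel estimates, and by Wu and Zhao \cite{WZ} with Stein's method; their constants depend on $d$ in an unspecified way. \textit{(ii) For multiplicative noise}: Jin and Zhang \cite{JZ} answered both questions for coefficients with three bounded derivatives. They estimate three derivatives of the diffusion semigroup by Malliavin calculus. They estimate two derivatives of the stable semigroup by a finite-jump approximation and commutator bounds, and they use the contraction theorem of Liang and Wang \cite{LW}. (A master's thesis on the multiplicative case is mentioned in \cite{LRW}; we have not seen it.)

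We reprove the theorem of \cite{JZ} by shorter arguments, built from known tools. \textit{(i) For question (1)}: we keep the generator comparison of \cite{DSX,JZ}, but feed it only a $C^{2,1/2}$ bound on the diffusion semigroup. This bound follows from the first-order reverse Poincar\'e inequality (see \cite[Section 4.7]{BGL} and \cite{W16}), by differentiating the Kolmogorov equation once. That inequality can be summed over the components of a tensor, so the resulting Hilbert--Schmidt bounds are dimension-free. For large times we use a variant of the Lindvall--Rogers coupling \cite{LR}, with a concave distance as in \cite{CL,Eb,W20}. \textit{(ii) For question (2)}: we couple the two equations directly. One Lyapunov inequality then gives both ergodicity and Lipschitz dependence on the index. Most jumps are matched through a LePage-type representation \cite{Ro}; this is the comonotonic coupling used for finite time horizons in \cite{GKM,GK}. The remaining jumps are coupled maximally, in the spirit of \cite{LuoW,LW}, and the Lyapunov function is modelled on the weak Harris theorem \cite{HMS}. Uniform-in-time couplings of SDEs with two different additive jump noises appear in \cite{BW}.

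Put $a:=\sigma\sigma^*$. Throughout, $|\cdot|$ is the Euclidean norm, so for matrices and higher tensors it is the Hilbert--Schmidt norm.

\begin{assumption}\label{hyp}
There are $c_2\ge1$, $c_3>0$ and $\Lambda\ge1$ such that, for all $x,y\in\R^d$:
\begin{itemize}
\item[$(A1)$] (Ellipticity) $c_2^{-1}\I\le a(x)\le c_2\I$;
\item[$(A2)$] (Lipschitz continuity) $|b(x)-b(y)|\le c_3|x-y|$ and $|\sigma(x)-\sigma(y)|\le\Lambda|x-y|$.
\end{itemize}
\end{assumption}

The two dissipativity conditions are those of \cite{JZ}. In both, $c_0,c_1>0$ and the inequality is required for all $x\ne y$.
\begin{itemize}
\item[$(DC)$] With $\ts:=(a-\sigma_0^2\I)^{1/2}$ for some small $\sigma_0$, by which we mean $\sigma_0^2\le1/(2c_2)$,
\begin{align*}
H(x,y)&:=2\langle x-y,b(x)-b(y)\rangle+|\ts(x)-\ts(y)|^2-\frac{|(x-y)^*(\ts(x)-\ts(y))|^2}{|x-y|^2}\\
&\le-c_0|x-y|^2+c_1.
\end{align*}
\item[$(DC')$] $\langle x-y,b(x)-b(y)\rangle\le-c_0|x-y|^2+c_1$.
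\end{itemize}
Note that $(DC)$ implies $(DC')$ with $c_0$ and $c_1$ halved. Set
\[
\bm\theta:=(c_0,c_1,c_2,c_3),\qquad D_{d,\alpha}:=\sqrt d\,\Big(\log d+\frac1{\alpha-1}\Big).
\]

\begin{theorem}\label{th:main}
Let Assumption \ref{hyp} hold. In each case below, the invariant measures exist and are unique, and the estimates hold for all $t>0$ and $x\in\R^d$.
\begin{enumerate}
\item Under $(DC)$, there is $C_1=C(\bm\theta)$ such that for all $\alpha\in(1,2)$,
\[
\cW_1(\sL^{\alpha,x}_t,\sL^x_t)\vee\cW_1(\mu_\alpha,\mu_2)\le C_1\Lambda^{2+4c_1c_2}D_{d,\alpha}\,(2-\alpha).
\]
In particular, if $\Lambda=1\vee c_3$ and $\alpha\ge\alpha_0>1$, both distances are at most $C(\bm\theta,\alpha_0)\,d\,(2-\alpha)$.
\item Under $(DC')$, for $[\alpha_0,\vartheta_0]\subset(1,2)$ there is $C_2=C(\bm\theta,\Lambda,\alpha_0,\vartheta_0,d)$ such that for all $\alpha,\vartheta\in[\alpha_0,\vartheta_0]$,
\[
\cW_1(\sL^{\alpha,x}_t,\sL^{\vartheta,x}_t)\vee\cW_1(\mu_\alpha,\mu_\vartheta)\le C_2|\alpha-\vartheta|.
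\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(i) In \cite{JZ}, the directional derivatives of $b$ and $\sigma$ of orders one to three are bounded by $c_3$, those of $\sigma$ in a matrix norm written $\|\cdot\|$. The choice of this norm affects only the dependence on $d$ in part (1). With the Hilbert--Schmidt norm we may take $\Lambda=1\vee c_3$. Theorem \ref{th:main} then contains \cite[Theorem 1.2]{JZ}, under weaker hypotheses and with a smaller power of $d$.

(ii) The notation of \cite{JZ} also allows $\|\cdot\|$ to be read as the operator norm. With that reading, however, the dimension-free gradient estimate on which its part (1) rests, \cite[Lemma 2.1(2)]{JZ}, is false; see Appendix \ref{app}. Theorem \ref{th:main} still gives both rates under that reading, and Appendix \ref{app} shows that the factor in part (1) is then at most $Cd^{5/6+2c_1c_2/3}\log(1+d)$. This is $O(d)$ if $c_1c_2<1/4$. For larger $c_1c_2$ and the operator norm, we do not prove linear growth in $d$, and the argument of \cite{JZ} does not prove it either.

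(iii) The rates in the index are optimal, by the Ornstein--Uhlenbeck example of \cite{DSX}. For $b(x)=-x$ and $\sigma=\I$ one has $\int\cos x_1\,\mu_\alpha(\dif x)=\e^{-1/(2\alpha)}$, whose derivative in $\alpha$ is bounded away from zero on $(1,2]$.
\end{remark}

Section \ref{sec:main} states two lemmas, compares the generators and proves Theorem \ref{th:main}. The lemmas are proved in Sections \ref{sec:grad} and \ref{sec:erg}. Appendix \ref{app} justifies Remark \ref{rem}(ii) and is not used elsewhere. Our conventions are as follows.

\textit{Function spaces}: $\mathcal C_b^\infty$ consists of the smooth functions on $\R^d$, with values in some Euclidean space, that are bounded together with all their derivatives. We write $\nabla_v$ for a directional derivative, and
\[
\|F\|_\infty:=\sup_x|F(x)|,\qquad[F]:=\sup_{x\ne y}\frac{|F(x)-F(y)|}{|x-y|^{1/2}}.
\]

\textit{Wasserstein distance}: for measures with finite first moments, $\cW_1(\mu,\nu)$ is the infimum of $\E|U-U'|$ over couplings. By duality it equals the supremum of $|\mu(g)-\nu(g)|$ over $1$-Lipschitz $g$. By truncation and mollification, $g\in\mathcal C_b^\infty$ suffices.

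\textit{Matrices}: for symmetric $A,A'$ with spectra in $[m,M]\subset(0,\infty)$, the identity $A^2-A'^2=A(A-A')+(A-A')A'$ gives
\begin{equation}\label{sqrt}
2m|A-A'|\le|A^2-A'^2|\le2M|A-A'|.
\end{equation}
(For the lower bound, take the inner product with $A-A'$.) Assumption \ref{hyp} gives $|a(x)|\le c_2\sqrt d$ and $|a(x)-a(y)|\le2\sqrt{c_2}\,\Lambda|x-y|$.

\section{Proof of Main Theorem \ref{th:main}}\label{sec:main}

\subsection{Preliminaries}

Under Assumption \ref{hyp}, both SDEs have unique strong solutions, whose first moments grow at most linearly in $x$. Let $P^\alpha_t$ and $Q_t$ be their semigroups. With $\nu_\alpha$ the L\'evy measure of $L^{(\alpha)}$, the generators are
\begin{align*}
\cA^\alpha f(x)&=\langle b(x),\nabla f(x)\rangle+\int\big(f(x+\sigma(x)z)-f(x)-\langle\nabla f(x),\sigma(x)z\rangle\big)\nu_\alpha(\dif z),\\
\cA^Qf(x)&=\langle b(x),\nabla f(x)\rangle+\tfrac12\langle a(x),\nabla^2f(x)\rangle.
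\end{align*}
Call the coefficients \emph{smooth} if their derivatives of all positive orders exist and are bounded. In that case we use the following classical consequence of the differentiability of the flow \cite[Chapter 4]{Ku}, and only qualitatively. For $F\in\mathcal C_b^\infty$, all space derivatives of $Q_tF(x)$ are continuous and bounded on $[0,T]\times\R^d$ for every $T$, and $\partial_tQ_tF=\cA^QQ_tF$.

\begin{lemma}[Gradient Estimates]\label{lem:grad}
Let Assumption \ref{hyp} hold with smooth coefficients. There are $c\in(0,1]$ and $C>0$, depending only on $c_2$ and $c_3$, such that for $0<t\le\tau:=c\Lambda^{-2}$ and $g\in\mathcal C_b^\infty$ with $\|\nabla g\|_\infty\le1$,
\[
\|\nabla Q_tg\|_\infty+\|\nabla^2Q_tg\|_\infty+[\nabla^2Q_tg]\le Ct^{-3/4}.
\]
\end{lemma}

\begin{lemma}[Exponential Ergodicity]\label{lem:erg}
Let Assumption \ref{hyp} hold, and let $x,y\in\R^d$ and $t>0$.

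(i) Under $(DC')$, for $[\alpha_0,\vartheta_0]\subset(1,2)$ there are $C,\lambda>0$, depending only on $\bm\theta,\Lambda,\alpha_0,\vartheta_0,d$, such that for all $\alpha,\vartheta\in[\alpha_0,\vartheta_0]$,
\[
\cW_1(\sL^{\alpha,x}_t,\sL^{\vartheta,y}_t)\le C\e^{-\lambda t}|x-y|+C|\alpha-\vartheta|.
\]

(ii) Under $(DC)$, there is a constant $q\in(0,1]$ with $q^{-1}\le C(\bm\theta)\Lambda^{2c_1c_2}$ such that
\[
\cW_1(\sL^x_t,\sL^y_t)\le q^{-1}\e^{-c_0qt/4}|x-y|.
\]
\end{lemma}

Subordination reduces the comparison of the generators to an integral in one variable.

\begin{proposition}\label{prop:gen}
Under $(A1)$, for $\alpha\in(1,2)$ and real-valued $f\in\mathcal C_b^\infty$,
\[
\|(\cA^\alpha-\cA^Q)f\|_\infty\le C(c_2)\,D_{d,\alpha}\,(2-\alpha)\,N,\qquad N:=\|\nabla f\|_\infty+\|\nabla^2f\|_\infty+[\nabla^2f].
\]
\end{proposition}

\begin{proof}
Put $\delta:=1-\alpha/2\in(0,\frac12)$ and $\kappa:=2^{-\delta}(1-\delta)/\Gamma(1+\delta)$. Then $|\kappa-1|\le C\delta$, and
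\[
\kappa\delta\int_0^\infty(1-\e^{-s|z|^2/2})s^{\delta-2}\dif s=\tfrac12|z|^\alpha.
\]
Hence $\nu_\alpha(\dif z)=\kappa\delta\int_0^\infty\PP(B_s\in\dif z)s^{\delta-2}\dif s$. Fix $x$ and define
\[
\phi(s):=\frac{\E f(x+\sigma(x)B_s)-f(x)}{s}=\frac1{2s}\int_0^s\E\big\langle a(x),\nabla^2f(x+\sigma(x)B_r)\big\rangle\dif r,
\]
with $\phi(0):=\frac12\langle a(x),\nabla^2f(x)\rangle$. The nonlocal part of $\cA^\alpha f(x)$ equals $\kappa\delta\int_0^\infty\phi(s)s^{\delta-1}\dif s$. Since $\delta\int_0^1s^{\delta-1}\dif s=1$,
\[
(\cA^\alpha-\cA^Q)f(x)=(\kappa-1)\phi(0)+\kappa\delta\int_0^1(\phi(s)-\phi(0))s^{\delta-1}\dif s+\kappa\delta\int_1^\infty\phi(s)s^{\delta-1}\dif s.
\]
From $|a(x)|\le c_2\sqrt d$ and $\E|\sigma(x)B_s|^2\le c_2\,d\,s$ we get
\[
|\phi(0)|\le CN\sqrt d,\qquad|\phi(s)-\phi(0)|\le CN\sqrt d\,\big(1\wedge(d\,s)^{1/4}\big),\qquad|\phi(s)|\le CN\sqrt{d/s}.
\]
It remains to use $s^\delta\le1$ on $(0,1]$ and the two integrals
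\[
\int_0^1\big(1\wedge(d\,s)^{1/4}\big)\frac{\dif s}s=4+\log d,\qquad\int_1^\infty s^{\delta-3/2}\dif s=\frac2{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By Lemma \ref{lem:erg}, with $\vartheta=\alpha$ in (i), each semigroup concerned is, for large $t$, a strict $\cW_1$-contraction on the probability measures with finite first moment. Banach's fixed point theorem gives an invariant measure, to which the laws converge in $\cW_1$ from every starting point. This convergence also gives uniqueness. So it suffices to prove the estimates for finite $t$ and let $t\to\infty$.

\textbf{Part (2)} is Lemma \ref{lem:erg}(i) with $y=x$.

\textbf{Part (1), short times.} Suppose first that the coefficients are smooth. Let $t\le\tau$ and let $g$ be as in Lemma \ref{lem:grad}. It\^o's formula for $s\mapsto Q_{t-s}g(X_s)$ gives
\[
P^\alpha_tg(x)-Q_tg(x)=\int_0^t\E\big[(\cA^\alpha-\cA^Q)Q_{t-s}g(X_s)\big]\dif s;
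\]
the local martingale term is bounded, so it has mean zero. By Proposition \ref{prop:gen} and Lemma \ref{lem:grad}, and since $s^{-3/4}$ is integrable on $(0,1]$,
\begin{equation}\label{short}
\|P^\alpha_tg-Q_tg\|_\infty\le\varepsilon:=C(c_2,c_3)\,D_{d,\alpha}\,(2-\alpha),\qquad t\le\tau.
\end{equation}
In general, mollify $b$ and $\sigma$. The mollified coefficients are smooth, satisfy $(A2)$, converge uniformly, and eventually satisfy $(A1)$ with $2c_2$. Uniform convergence of coefficients with a common Lipschitz constant implies convergence of the solutions in probability \cite[Section V.4]{Pr}. So \eqref{short} passes to the limit, with $\tau$ and $C$ computed for $2c_2$. By duality it then holds for all $1$-Lipschitz $g$.

\textbf{Part (1), long times.} For $t>\tau$, write $t=nh$ with $n\in\mathbb N$ and $h\in[\tau/2,\tau]$. Then
\[
P^\alpha_tg-Q_tg=\sum_{k=0}^{n-1}P^\alpha_{(n-1-k)h}(P^\alpha_h-Q_h)Q_{kh}g.
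\]
If $g$ is $1$-Lipschitz, Lemma \ref{lem:erg}(ii) shows that $Q_{kh}g$ has Lipschitz constant at most $q^{-1}\e^{-c_0qk\tau/8}$. By \eqref{short},
\[
\|P^\alpha_tg-Q_tg\|_\infty\le\frac\varepsilon q\Big(1+\frac8{c_0q\tau}\Big)\le C(\bm\theta)\Lambda^{2+4c_1c_2}\varepsilon.
\]
The last assertion of part (1) follows from $\log d\le\sqrt d$.\qed

\section{Gradient Estimates: The Proof of Lemma \ref{lem:grad}}\label{sec:grad}

In this section $C$ depends only on $c_2$ and $c_3$, and $0<t\le\Lambda^{-2}\le1$. The semigroup acts componentwise on tensor-valued $F\in\mathcal C_b^\infty$.

\textbf{Step 1: one derivative.} The derivative $J_t:=\nabla_vY^x_t$ of the flow solves
\[
\dif J_t=\nabla_{J_t}b(Y^x_t)\dif t+\nabla_{J_t}\sigma(Y^x_t)\dif B_t,\qquad J_0=v.
\]
Hence $\E|J_t|^2\le\e^{(2c_3+\Lambda^2)t}|v|^2\le C|v|^2$. For real-valued $f\in\mathcal C_b^\infty$ we have $\nabla_vQ_tf(x)=\E\langle\nabla f(Y^x_t),J_t\rangle$, so
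\[
|\nabla Q_tf|^2\le C\,Q_t|\nabla f|^2.
\]
Apply It\^o's isometry to the martingale $Q_{t-s}f(Y_s)$, and then $(A1)$ and the last inequality with $Q_{t-s}f$ in place of $f$. This gives the reverse Poincar\'e inequality
\[
Q_t(f^2)-(Q_tf)^2=\int_0^tQ_s|\sigma^*\nabla Q_{t-s}f|^2\dif s\ge C^{-1}t\,|\nabla Q_tf|^2.
\]
Summing both pointwise inequalities over the components of $F$ yields
\begin{equation}\label{first}
\|\nabla Q_tF\|_\infty\le C\|\nabla F\|_\infty,\qquad\|\nabla Q_tF\|_\infty\le Ct^{-1/2}\|F\|_\infty,
\end{equation}
with $C$ independent of the number of components.

\textbf{Step 2: two derivatives.} Let $u_t:=Q_tF$. Differentiating $\partial_tu_t=\cA^Qu_t$ gives $\partial_t\nabla u_t=\cA^Q\nabla u_t+G_t$, where for each component $u^i$ and each $v\in\R^d$,
\[
\langle G^i_t,v\rangle=\langle\nabla_vb,\nabla u^i_t\rangle+\tfrac12\langle\nabla_va,\nabla^2u^i_t\rangle.
\]
Take the supremum over $|v|=1$ and then the $\ell^2$-norm in $i$. We obtain
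\begin{equation}\label{G}
|G_t|\le c_3|\nabla u_t|+\sqrt{c_2}\,\Lambda|\nabla^2u_t|.
\end{equation}
Duhamel's formula for $\nabla u_t$, differentiated once more, reads
\begin{equation}\label{duh}
\nabla^2u_t=\nabla Q_t(\nabla F)+\int_0^t\nabla Q_{t-s}G_s\,\dif s.
\end{equation}
Let $\tau=c\Lambda^{-2}$ with $c\le1$, and let $M:=\sup_{t\le\tau}t^{1/2}\|\nabla^2u_t\|_\infty<\infty$. By \eqref{first}--\eqref{duh} and $\int_0^t(t-s)^{-1/2}s^{-1/2}\dif s=\pi$,
\[
M\le C\|\nabla F\|_\infty+C\Lambda\tau^{1/2}M.
\]
Choose $c$ so that $C\sqrt c\le\frac12$. Then, for $t\le\tau$,
\begin{equation}\label{second}
\|\nabla^2Q_tF\|_\infty\le Ct^{-1/2}\|\nabla F\|_\infty,\qquad\|G_t\|_\infty\le C\Lambda t^{-1/2}\|\nabla F\|_\infty.
\end{equation}

\textbf{Step 3: the H\"older bound.} Writing $Q_t=Q_{t/2}Q_{t/2}$ and using \eqref{second} and \eqref{first}, we get $\|\nabla^2Q_tF\|_\infty\le Ct^{-1}\|F\|_\infty$. Since $[\Phi]^2\le2\|\Phi\|_\infty\|\nabla\Phi\|_\infty$ for every $\Phi\in\mathcal C_b^\infty$, it follows that
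\[
[\nabla Q_tF]\le Ct^{-3/4}\|F\|_\infty.
\]
Apply this to both terms of \eqref{duh}, written for $u_t=Q_tg$:
\[
[\nabla^2Q_tg]\le Ct^{-3/4}+C\Lambda\int_0^t(t-s)^{-3/4}s^{-1/2}\dif s\le Ct^{-3/4}(1+\Lambda t^{1/2})\le Ct^{-3/4}.
\]
Together with \eqref{first} and \eqref{second}, this proves the lemma.\qed

\section{Exponential Ergodicity: The Proof of Lemma \ref{lem:erg}}\label{sec:erg}

\subsection{Two indices for SDE \eqref{sde:L}}

Constants here may depend on $\bm\theta,\Lambda,\alpha_0,\vartheta_0,d$. They do not depend on $\alpha$, $\vartheta$, or the number $\eta$ introduced below.

\textbf{Step 1: the coupling.} Let $\gamma$ be the standard Gaussian measure on $\R^d$, and put
\[
r_\alpha(u):=\sqrt2\,\big(2\Gamma(1-\tfrac\alpha2)u\big)^{-1/\alpha},\qquad m(u):=\sup_{\alpha\in[\alpha_0,\vartheta_0]}\big(r_\alpha(u)+|\partial_\alpha r_\alpha(u)|\big),\qquad u>0.
\]
Since $m(u)\le C(1+|\log u|)(u^{-1/\alpha_0}+u^{-1/\vartheta_0})$ and $1<\alpha_0\le\vartheta_0<2$,
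\begin{equation}\label{m}
\int_0^1m(u)\dif u+\int_1^\infty m(u)^2\dif u<\infty.
\end{equation}
Also $\int_0^\infty(1-\e^{-r_\alpha(u)^2|z|^2/2})\dif u=\frac12|z|^\alpha$. So $L^{(\alpha)}$ can be realized as the compensated sum of the jumps $r_\alpha(u)\xi$ over the points $(t,u,\xi)$ of a Poisson process with intensity $\dif t\,\dif u\,\gamma(\dif\xi)$.

Let $I:=[1,1+n]$, with $n\ge1$ to be chosen. We run solutions $X$ and $X'$, of indices $\alpha$ and $\vartheta$, as follows. Write $(x,y)$ for their current position.
\begin{itemize}
\item Both use the same points $(t,u,\xi)$ with $u\notin I$.
\item At a point with $u\in I$, the pair jumps to $(\hat x,\hat y)$, drawn from the maximal coupling of the Gaussian laws $\mathcal N(x,r_\alpha(u)^2a(x))$ and $\mathcal N(y,r_\vartheta(u)^2a(y))$.
\end{itemize}
Thus, if $p$ and $p'$ are the two Gaussian densities, then $\hat x=\hat y$ with probability $\int p\wedge p'$. On the complementary event, $\hat x$ and $\hat y$ have subprobability densities $(p-p')^+$ and $(p'-p)^+$. The jumps with $u\in I$ occur at the finite rate $n$ and have mean zero, so they need no compensation. The pair is therefore well defined by interlacing, and each coordinate has the required law.

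Fix $\eta\in(|\alpha-\vartheta|,1]$ and put
\[
V(z):=(\eta^2+|z|^2)^{1/2},\qquad V_t:=V(X_t-X'_t),\qquad v:=V(x-y),\qquad\hat v:=V(\hat x-\hat y).
\]

\textbf{Step 2: the common jumps.} Let $z:=x-y$ and $M_u:=r_\alpha(u)\sigma(x)-r_\vartheta(u)\sigma(y)$. Between the jumps with $u\in I$, the drift of $V_t$ is
\[
D:=\frac{\langle z,b(x)-b(y)\rangle}v+\int_{I^c}\!\int\big(V(z+M_u\xi)-V(z)-\langle\nabla V(z),M_u\xi\rangle\big)\gamma(\dif\xi)\dif u.
\]
The first term is at most $c_3v$. For $v>1$ it is also at most $-c_0v+c_0+c_1$, by $(DC')$. Since $V$ is $1$-Lipschitz and the square root is concave,
\[
V(z+w)-V(z)-\langle\nabla V(z),w\rangle\le2|w|\wedge\frac{|w|^2}{2v}.
\]
Moreover $|M_u|\le Cm(u)(v\wedge1)$, because $\sigma$ is bounded and Lipschitz and $|\alpha-\vartheta|\le\eta\le v\wedge1$. Use the bound $2|w|$ for $u<1$ and the other bound for $u>1$. By \eqref{m},
\begin{equation}\label{D}
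D\le-c_0v+K(v\wedge1),\qquad\text{with $K>0$ independent of $n$.}
\end{equation}
We now fix $n:=2K+2$.

\textbf{Step 3: the maximally coupled jumps.} We claim that there is $K_1\ge1$, and for each $R>0$ there is $\delta_R\in(0,1]$, such that for all $u\in I$,
\begin{equation}\label{gauss}
\PP(\hat x\ne\hat y)\le K_1v,\qquad\E\hat v-v\le K_1(v\wedge1),\qquad\PP(\hat x=\hat y)\ge\delta_R\mathbf 1_{\{v\le R\}}.
\end{equation}
The two covariance matrices lie in a fixed compact convex set of positive definite matrices. They differ by at most $Cv$, and so do the means. Differentiating the Gaussian density in its parameters therefore gives
\[
\int(1+|w-x|)\,|p(w)-p'(w)|\,\dif w\le Cv\qquad\text{for }v\le1.
\]
Since $\hat v\le\eta+(|\hat x-x|+|\hat y-x|)\mathbf 1_{\{\hat x\ne\hat y\}}$ and $\eta\le v$, the first two bounds follow for $v\le1$. For $v>1$, the first is trivial and the second follows from $\hat v\le v+|\hat x-x|+|\hat y-y|$. The third holds because, for $v\le R$, both densities are bounded below on the unit ball around $x$.

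\textbf{Step 4: a Lyapunov function.} For a concave nondecreasing $F:[0,\infty)\to[0,\infty)$ with left derivative $F'$, set
\[
\cG F(x,y):=F'(v)D+\int_I\big(\E F(\hat v)-F(v)\big)\dif u.
\]
By the Meyer--It\^o formula \cite[Section IV.7]{Pr} and concavity, $\dif F(V_t)\le F'(V_{t-})\dif V_t$ between the jumps with $u\in I$. Hence $F(V_t)-\int_0^t\cG F(X_s,X'_s)\dif s$ is a local supermartingale.

Take first $F_1(v):=v$. With $K_2:=K+nK_1$ and $R:=2K_2/c_0$, the bounds \eqref{D} and \eqref{gauss} give
\begin{equation}\label{F1}
\cG F_1\le-c_0v+K_2(v\wedge1)\le-\tfrac12c_0v+K_2(v\wedge1)\mathbf 1_{\{v\le R\}}.
\end{equation}
Take next $F_2(v):=(v/\kappa)\wedge1$ with $\kappa:=1/(2K_1)$. Then $\E F_2(\hat v)\le\eta/\kappa+\PP(\hat x\ne\hat y)$. If $v\le\kappa$, the choice of $n$ gives
\[
\cG F_2\le\frac{Kv}\kappa+n\Big(\frac\eta\kappa+\frac v{2\kappa}-\frac v\kappa\Big)=-\frac v\kappa+\frac{n\eta}\kappa.
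\]
If $v>\kappa$, then $F_2'(v)=0$ and $F_2(v)=1$, so $\cG F_2\le-n\delta_R\mathbf 1_{\{v\le R\}}+n\eta/\kappa$. In both cases,
\begin{equation}\label{F2}
\cG F_2\le-\delta_R(v\wedge1)\mathbf 1_{\{v\le R\}}+C\eta.
\end{equation}
The function $F:=F_1+(K_2/\delta_R)F_2$ satisfies $v\le F(v)\le Cv$. By \eqref{F1} and \eqref{F2}, $\cG F\le-\lambda F(v)+C\eta$ for some $\lambda>0$. For the pair started at $(x,y)$, localization and Fatou's lemma now give
\[
\E|X_t-X'_t|\le\E F(V_t)\le C\e^{-\lambda t}(|x-y|+\eta)+C\eta.
\]
Letting $\eta\downarrow|\alpha-\vartheta|$ proves Lemma \ref{lem:erg}(i).\qed

\subsection{Contraction for SDE \eqref{sde:B}}

Here $C$ depends only on $\bm\theta$. Since $\ts^2\ge(2c_2)^{-1}\I$, \eqref{sqrt} shows that $\ts$ is $C\Lambda$-Lipschitz. With $r=|x-y|$, conditions $(A2)$ and $(DC)$ therefore give $H(x,y)+c_0r^2\le(C\Lambda^2r^2)\wedge c_1$. Consequently
\begin{equation}\label{k}
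\frac{H(x,y)}{2r}\le-\frac{c_0}4r+k(r),\qquad k(r):=\Big((C\Lambda^2r)\wedge\frac{c_1}{2r}-\frac{c_0}4r\Big)^+.
\end{equation}
The function $k$ is continuous and vanishes for $r^2\ge2c_1/c_0$. Splitting the integral at $1/\Lambda$ gives $\int_0^\infty k\le C+\frac{c_1}2\log\Lambda$. Define
\[
\psi(r):=\int_0^r\exp\Big(-4c_2\int_0^sk\Big)\dif s,\qquad q:=\exp\Big(-4c_2\int_0^\infty k\Big)\ge C^{-1}\Lambda^{-2c_1c_2}.
\]
Then $q\le\psi'\le1$, $qr\le\psi(r)\le r$, and $\psi''=-4c_2k\psi'\le0$.

Let $B,B'$ be Brownian motions in $\R^d$ and $\beta$ a real Brownian motion, all independent. Starting from $x\ne y$, solve
\begin{align*}
\dif Y_t&=b(Y_t)\dif t+\ts(Y_t)\dif B_t+\sigma_0\dif B'_t,\\
\dif\tilde Y_t&=b(\tilde Y_t)\dif t+\ts(\tilde Y_t)\big((\I-\omega_t\omega_t^*)\dif B_t+\omega_t\dif\beta_t\big)+\sigma_0\dif B'_t,
\end{align*}
where
\[
Z_t:=Y_t-\tilde Y_t,\qquad e_t:=\frac{Z_t}{|Z_t|},\qquad\rho_t:=|\ts(\tilde Y_t)^{-1}e_t|^{-1},\qquad\omega_t:=\rho_t\,\ts(\tilde Y_t)^{-1}e_t.
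\]
Off the diagonal the coefficients are locally Lipschitz with linear growth. So the solution exists up to the meeting time, after which we let the two processes move together. Since $|\omega_t|=1$, both processes have generator $\cA^Q$. Before they meet,
\[
\dif Z_t=(b(Y_t)-b(\tilde Y_t))\dif t+(\ts(Y_t)-\ts(\tilde Y_t))\dif B_t+\rho_te_t(\omega_t^*\dif B_t-\dif\beta_t).
\]
The last term is parallel to $Z_t$, so it does not contribute to the second-order term in It\^o's formula for $|Z_t|$. Thus
\[
\dif|Z_t|=\frac{H(Y_t,\tilde Y_t)}{2|Z_t|}\dif t+\dif M_t,\qquad\dif\langle M\rangle_t\ge\rho_t^2\,\dif t\ge\frac{\dif t}{2c_2},
\]
where the lower bound comes from $\beta$ alone. By \eqref{k}, the drift of $\psi(|Z_t|)$ at $|Z_t|=r$ is at most
\[
\Big(k(r)-\frac{c_0}4r\Big)\psi'(r)+\frac{\psi''(r)}{4c_2}=-\frac{c_0}4r\psi'(r)\le-\frac{c_0q}4\psi(r).
\]
Localization and Fatou's lemma give $q\,\E|Z_t|\le\E\psi(|Z_t|)\le\e^{-c_0qt/4}|x-y|$. This is Lemma \ref{lem:erg}(ii).\qed

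\appendix
\section{The Operator Norm: Proof of Remark \ref{rem}(ii)}\label{app}

Suppose that $(A1)$ holds, that $b$ is $c_3$-Lipschitz, and that the directional derivatives of $\sigma$ of orders one to three are bounded by $c_3$ in the operator norm only.

\subsection{No dimension-free gradient estimate holds}

Let $d\ge2$, $b=0$ and $\sigma(x)=(2+\sin x_1)\I$, so that $c_2=9$ and $c_3=1$. Let $g(x):=|(x_2,\dots,x_d)|$. Conditioning on the first coordinate of $B$ gives
\[
Q_tg(x_1,0,\dots,0)=\E|\xi|\cdot\E\Big(\int_0^t(2+\sin Y^1_s)^2\dif s\Big)^{1/2},
\]
where $\xi$ is standard Gaussian in $\R^{d-1}$. The second factor does not depend on $d$, and it is asymptotic to $(2+\sin x_1)\sqrt t$ as $t\downarrow0$. For a small fixed $t$, it therefore takes different values at $x_1=0$ and $x_1=\pi/2$. Hence $\|\nabla Q_tg\|_\infty\ge c\sqrt d$ with $c>0$ independent of $d$, whereas \cite[Lemma 2.1(2)]{JZ} asserts a bound $C(c_2,c_3)$.

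\subsection{The bound that remains}

Assume also $(DC)$, and let $C$ depend only on $\bm\theta$. For $|x-y|\le2$, condition $(DC)$ gives $|\ts(x)-\ts(y)|^2\le c_1+8c_3+4c_2$. So $|a(x)-a(y)|\le C$ by \eqref{sqrt}. Moreover $|\nabla_v^3a|\le C\sqrt d$ for $|v|=1$. Taylor's formula with $\ell:=d^{-1/6}$ yields
\[
|\nabla_va(x)|\le\frac{|a(x+\ell v)-a(x-\ell v)|}{2\ell}+C\sqrt d\,\ell^2\le Cd^{1/6}.
\]
By \eqref{sqrt}, $a^{1/2}$ satisfies Assumption \ref{hyp} with $\Lambda=Cd^{1/6}$. Replacing $\sigma$ by $a^{1/2}$ leaves $(DC)$ unchanged. It also leaves the laws of the solutions unchanged, since both noises are rotationally invariant. For $\alpha\ge\alpha_0$, Theorem \ref{th:main}(1) thus gives the bound
\[
C(\bm\theta,\alpha_0)\,d^{5/6+2c_1c_2/3}\log(1+d)\,(2-\alpha).
\]

\end{document}
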